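\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rsum}{R_{\mathrm{sum}}}
\newcommand{\Rs}{R^{\mathrm{s}}}
\newcommand{\Rcov}{R^{\mathrm{s}}_{\mathrm{COV}}}

\begin{document}

\title{Square-Root Law and Exact Sum Capacity for the Multiple Access Channel with Weak Encoder Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a $K$-user multiple access channel (MAC) with a cooperation facilitator, a node that sees all messages and reaches each encoder through a link of small capacity. The sum capacity is known to have infinite slope at zero link capacity for many channels, but the size of the gain has been open. We show that for every discrete memoryless MAC, links of total capacity $\delta$ enlarge the capacity region by $O(\sqrt\delta)$, and that this order is best possible. We then compare capacity with the covering strategy, in which the facilitator picks one codeword from each encoder's list so as to obtain a prescribed joint type. The main result concerns channels whose transition matrix is positive and has linearly independent rows, which is almost every channel with at least as many outputs as input tuples. Whenever such a channel has a square-root gain, covering attains the sum capacity \emph{exactly} under every sufficiently small \emph{sum} link constraint. Under \emph{individual} link constraints, we determine the coefficient of $\sqrt\delta$ for such channels when the optimal input is unique, and for the Gaussian MAC. An example shows that the rank condition cannot be dropped.
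\end{abstract}

\section{Introduction}

This paper considers a multiple access channel (MAC) in which $K$ encoders with independent messages are helped by a cooperation facilitator (CF) \cite{NELH,NEL}. The CF sees the messages and has a noiseless link of finite capacity to each encoder, but no link to the receiver. With links of zero capacity, the model is the classical MAC. With unlimited links, the encoders act as a single transmitter. Between these extremes the sum capacity is unknown in general, even for arbitrarily weak links. Weak links are of special interest because they violate the edge removal property \cite{HEJ}: deleting links of total capacity $\delta$ can cost more than any fixed multiple of $\delta$. This paper determines the order of that cost for discrete memoryless channels, and its exact value for a large class of them.

\subsection{Cooperation Strategies}

A cooperation link can be spent in two ways. It can carry message bits, as in conferencing \cite{Willems}, where the gain is at most linear in the link capacities. It can also be used to select codewords that are statistically dependent. Noorzad, Effros, and Langberg \cite{NEL} show that the second use gives an infinite slope at $\delta=0$ for a broad class of channels, and a gain of order at least $\sqrt\delta$ for the two-user Gaussian MAC. Kosut, Effros, and Langberg \cite{KEL} obtain a similar gain when the CF sends a sublinear number of bits.

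Less is known about the converse. Even the continuity of the two-user sum capacity at $\delta=0$ is nontrivial. It is proved in \cite{NLE} using Dueck's wringing lemma \cite{Dueck}, which trades a fraction $\gamma$ of revealed coordinates against a per-letter mutual information $\delta/\gamma$. That tradeoff leads to a bound of order $\delta^{1/3}$ at best. We are not aware of an earlier converse for the CF model that matches the square-root order for general channels, or of an exact sum capacity for a general class of channels in the infinite-slope regime.

Our starting point is the analysis of the downlink cloud radio access network by Patil and Yu \cite{PatilYu}. There, choosing codewords jointly is paid for in total correlation. The link constraints form a contra-polymatroid, and its greedy extreme points are compared with successive schemes. The links of a CF obey the same constraints. We use the extreme points to allocate a sum budget, and we use the nested sets behind them to organize the converse under individual budgets.

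The converse also builds on other work. Dependence balance with an adaptively chosen auxiliary channel is due to Hekstra and Willems \cite{HW}. An auxiliary output that makes the inputs conditionally independent goes back to Ozarow \cite{Ozarow}, and is applied to multiple access diamond channels in \cite{KLC,BK,BKS}. Those papers obtain tight bounds for particular Gaussian and binary adder channels, and the two-user case of our Gaussian result can be extracted from them. The per-letter inequality behind our square-root bound is a $K$-user entropic counterpart of Kosut's wringing dependence \cite{Kosut}. We derive it from the convex-envelope description of hypercontractivity \cite{Nair}.

\subsection{Contributions}

This paper asks whether dependence spread over a long block can be worth more than the same amount of dependence created letter by letter. It makes the following contributions:
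\begin{enumerate}
\item We prove that links of total capacity $\delta$ increase each user's rate by at most $2(1+\log|\cX|)\sqrt\delta+2\delta$, where $\cX$ is the set of input tuples. This holds for every discrete memoryless MAC and the whole capacity region.
\item We give conditions under which the single-letter covering strategy is optimal.
\begin{enumerate}
\item Under a small sum link constraint, it is exactly optimal for every positive channel with linearly independent rows that has a square-root gain. For two users this covers every split of the budget.
\item Under individual link constraints, it attains the optimal coefficient of $\sqrt\delta$ for positive channels with linearly independent rows and a unique optimal input, and for the Gaussian MAC.
\end{enumerate}
\item We exhibit a positive channel with dependent rows on which two-letter covering has a strictly larger coefficient.
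\end{enumerate}

\subsection{Notation and organization}

Logarithms are natural, and $[1:K]=\{1,\ldots,K\}$. We write $\X=(X_1,\ldots,X_K)$ and $\X(\cS)=(X_k:k\in\cS)$. In a block, $X_k^n$ is the sequence of user $k$ and $\X_t$ is the tuple at time $t$. For a real vector, $C(\cS)=\sum_{k\in\cS}C_k$. The total correlation is
\[
T(\X(\cS))=\sum_{k\in\cS}H(X_k)-H(\X(\cS)),
\]
and $T(P)$ denotes $T(\X)$ for $\X\sim P$. For every product distribution $\pi$ we have $T(P)\le D(P\|\pi)$, with equality for the product of the marginals of $P$. Hence total correlation cannot increase when the coordinates are processed separately.

Section \ref{sec:model} describes the model and Section \ref{sec:cov} the covering strategy. Section \ref{sec:sqrt} establishes the square-root law. Section \ref{sec:versus} compares covering with capacity, and Section \ref{sec:conc} concludes.

\section{System Model}
\label{sec:model}

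Consider a memoryless channel $W(y|x)$ with inputs $x\in\cX=\cX_1\times\cdots\times\cX_K$, where $K\ge2$. All alphabets are finite unless stated otherwise. The messages $M_k\in[1:e^{nR_k}]$ are uniform and independent. The CF maps $(M_1,\ldots,M_K)$ to indices $J_k\in[1:e^{nC_k}]$, encoder $k$ sends $X_k^n(M_k,J_k)$, and the receiver estimates all messages from $Y^n$. Achievability refers to vanishing average error probability.

Let $\Rsum(\mathbf C)$ be the sum capacity for link capacities $\mathbf C=(C_1,\ldots,C_K)$. Let $\Rs(\delta)$ be its supremum subject to $\sum_kC_k\le\delta$. Both functions are nondecreasing, and concave by time-sharing.

For an input distribution $P$, let $Q_P$ be the output distribution, $I(P)=I(\X;Y)$, and
\[
f_P(x)=D(W(\cdot|x)\,\|\,Q_P).
\]
For $P\ll P'$, the identity $I(P)=\E_Pf_{P'}-D(Q_P\|Q_{P'})$ gives
\begin{equation}
\E_Pf_{P'}-D(P\|P')\le I(P)\le\E_Pf_{P'}. \label{eq:sandwich}
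\end{equation}
If all entries of $W$ are positive, \eqref{eq:sandwich} holds for all $P,P'$, and $f_P$ is Lipschitz in $P$. The sum capacity without cooperation is $R^\circ=\max I(\pi)$ over product distributions $\pi$. We call the maximizers \emph{optimal inputs}.

\begin{definition}
The channel is \emph{regular} if the $|\cX|\times|\mathcal Y|$ matrix $W$ has positive entries and linearly independent rows.
\end{definition}

When $|\mathcal Y|\ge|\cX|$, all channels outside a set of measure zero are regular. We also consider the Gaussian MAC
\begin{equation}
Y=X_1+\cdots+X_K+Z,\qquad Z\sim\mathcal N(0,1), \label{eq:gauss}
\end{equation}
with power constraints $P_k>0$. Here $R^\circ=\frac12\log(1+P_\Sigma)$, where $P_\Sigma=\sum_kP_k$.

\section{Covering Strategy}
\label{sec:cov}

In the covering strategy, each encoder maps its message to a list of sequences, and the CF tells it which one to send. The following is a form of the coordination scheme of \cite{NEL}.

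\begin{theorem}
\label{thm:cov}
We have $\Rsum(\mathbf C)\ge I(P)$ for every distribution $P$ such that
\begin{equation}
T(\X(\cS))<C(\cS)\quad\text{for all }\cS\text{ with }|\cS|\ge2. \label{eq:contra}
\end{equation}
For \eqref{eq:gauss}, this holds for finitely supported $P$ with $\E X_k^2<P_k$.
\end{theorem}

The proof is in Appendix \ref{app:cov}. As in \cite{PatilYu}, the constraints describe a contra-polymatroid. Its greedy extreme point for the natural ordering is
\begin{equation}
d_k=I(X_k;X_1,\ldots,X_{k-1}). \label{eq:greedy}
\end{equation}
By the chain rule, $d(\cS)\ge T(\X(\cS))$ for all $\cS$, with equality for every prefix $\cS=[1:k]$. Under a sum constraint, therefore, only $T(\X)$ matters.

\begin{definition}
Let $\Rcov(\delta)$ be the maximum of $I(\X;Y|Q)$ subject to $T(\X|Q)\le\delta$, where $Q$ is a time-sharing variable.
\end{definition}

Assign the capacities $d_k+\epsilon$ for each value of $Q$ and let $\epsilon\to0$. Since a concave function is continuous on $(0,\infty)$, we get $\Rs(\delta)\ge\Rcov(\delta)$. For $K=2$, \eqref{eq:contra} involves only $C_1+C_2$, so the same argument works for any prescribed split of $\delta$.

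Every code satisfies a block version of these constraints. Indeed, $X_k^n$ is a function of $(M_k,J_k)$ and the messages are independent, so
\begin{equation}
T(\X^n(\cS))\le\sum_{k\in\cS}H(M_k,J_k)-\sum_{k\in\cS}H(M_k)\le nC(\cS). \label{eq:budget}
\end{equation}
Also, Fano's inequality gives
\begin{equation}
n\sum_kR_k\le I(\X^n;Y^n)+o(n). \label{eq:fano}
\end{equation}
The difficulty is that \eqref{eq:budget} does not bound $\sum_tT(\X_t(\cS))$. For instance, a shared codeword of negligible rate can make the letters strongly dependent at every time.

\section{Square-Root Law}
\label{sec:sqrt}

We first bound the gain for an arbitrary channel.

\begin{theorem}
\label{thm:sqrt}
Let $(R_1,\ldots,R_K)$ be achievable with $\sum_kC_k\le\delta$, and set
\[
\Delta=2(1+\log|\cX|)\sqrt\delta+2\delta .
\]
Then $((R_1-\Delta)^+,\ldots,(R_K-\Delta)^+)$ lies in the capacity region without cooperation. Moreover, $\Rs(\delta)\le R^\circ+\Delta$.
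\end{theorem}

The proof, in Appendix \ref{app:sqrt}, reveals an auxiliary variable that best trades the remaining total correlation against the information revealed. What is left is nearly a product distribution at every letter.

To state the matching lower bound, fix an optimal input $\pi^*$ and let $f=f_{\pi^*}$. The Hoeffding decomposition \cite{Hoeffding} is $f=\sum_{\cA\subseteq[1:K]}f_\cA$, where
\[
f_\cA(x(\cA))=\sum_{\mathcal B\subseteq\cA}(-1)^{|\cA\setminus\mathcal B|}\,\E_{\pi^*}f\big(x(\mathcal B),\X(\mathcal B^c)\big).
\]
It is defined on the support of $\pi^*$, and on all of $\cX$ when $W$ is positive. The function $f_\cA$ has zero mean under $\pi_k^*$ in each coordinate $k\in\cA$, so the components are orthogonal. Let $v_\cA=(\E_{\pi^*}f_\cA^2)^{1/2}$. From now on, sums over $\cA$ range over sets with $|\cA|\ge2$. Define
\begin{equation}
\Gamma(\mathbf C)=\max\Big\{\sum_\cA v_\cA\sqrt{2t_\cA}\;:\;t_\cA\ge0,\ \sum_{\cA\subseteq\cS}t_\cA\le C(\cS)\ \text{for all }\cS\Big\}. \label{eq:Gamma}
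\end{equation}
Here $t_\cA$ is the total correlation spent on the interaction among the users in $\cA$. Note that $\Gamma(\delta\mathbf c)=\Gamma(\mathbf c)\sqrt\delta$.

\begin{lemma}
\label{lem:Gamma}
\begin{enumerate}
\item[(i)] For positive $\mathbf C$ and any numbers $v_\cA\ge0$, with $\tau_\cA=\max_{k\in\cA}\tau_k$,
\begin{equation}
\Gamma(\mathbf C)=\inf_{\tau_1,\ldots,\tau_K>0}\ \sum_k\frac{C_k}{\tau_k}+\frac12\sum_\cA\tau_\cA v_\cA^2 . \label{eq:dual}
\end{equation}
\item[(ii)] For every channel, every optimal input, and every positive $\mathbf c$,
\[
\Rsum(\delta\mathbf c)\ge R^\circ+\Gamma(\mathbf c)\sqrt\delta-o(\sqrt\delta).
\]
\item[(iii)] Suppose $W$ is positive, and let $V=\max\Var_\pi(f_\pi)$ over optimal inputs $\pi$. Then
\[
\Rcov(\delta)=R^\circ+\sqrt{2V\delta}+o(\sqrt\delta).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:Gamma}. By (ii) and Theorem \ref{thm:sqrt}, the gain is $\Theta(\sqrt\delta)$ as soon as some $v_\cA$ with $|\cA|\ge2$ is nonzero. The next section asks when the coefficients in Lemma \ref{lem:Gamma} are optimal.

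\section{Covering versus Capacity}
\label{sec:versus}

\subsection{Sum Capacity Under Sum Link Constraint}

\begin{theorem}
\label{thm:exact}
For a regular channel, $\Rs(\delta)=R^\circ+\sqrt{2V\delta}+o(\sqrt\delta)$. If $V>0$, there is a $\delta_0>0$ such that
\[
\Rs(\delta)=\Rcov(\delta)\qquad\text{for all }0\le\delta\le\delta_0 .
\]
For $K=2$, both statements hold for $\Rsum(C_1,C_2)$ with $\delta=C_1+C_2$.
\end{theorem}

The idea is easiest to see with two users. A slightly dependent pair $(X_1,X_2)$ is a mixture of independent pairs, and the label $U$ of the mixture component is a very noisy observation of the input. Because the rows of $W$ are linearly independent, the receiver can produce any sufficiently noisy observation from its own output. Revealing $U$ is then free in terms of rate. Yet it uses up the dependence of the current letter, and by \eqref{eq:budget} a code has only $n\delta$ to spend.

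The proof designs a new $U$ at each time from the posterior given the earlier ones. The design is matched to the best single-letter distribution with the posterior marginals, so it needs no assumption that the code is close to a product. Details are in Appendix \ref{app:exact}.

\subsection{Sum Capacity Under Individual Link Constraints}

For $K\ge3$, the constraints for proper subsets of users can be active.

\begin{theorem}
\label{thm:ind}
For a regular channel with a unique optimal input, and every positive $\mathbf c$,
\[
\Rsum(\delta\mathbf c)=R^\circ+\Gamma(\mathbf c)\sqrt\delta+o(\sqrt\delta).
\]
\end{theorem}

One auxiliary sequence no longer suffices, since an observation involving user 3 can create dependence between users 1 and 2. We sort the users by the variables $\tau_k$ in \eqref{eq:dual} and keep only the $K$ prefix constraints, which are the ones that are tight at the extreme point \eqref{eq:greedy}. Each prefix gets its own auxiliary sequence. To compare the resulting posteriors, we also reveal separate noisy copies of the inputs at a fraction of the times. That fraction is chosen so that the auxiliary sequences add almost nothing further. Appendix \ref{app:ind} gives the proof.

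The Gaussian MAC has only pairwise interactions, and there the error term is linear.

\begin{theorem}
\label{thm:gauss}
For \eqref{eq:gauss}, define $\Gamma$ with $v_{\{j,k\}}=\sqrt{P_jP_k}/(1+P_\Sigma)$ and $v_\cA=0$ for $|\cA|>2$. For positive link capacities with $\delta=\sum_kC_k\to0$,
\[
\Rsum(\mathbf C)=\tfrac12\log(1+P_\Sigma)+\Gamma(\mathbf C)+O(\delta),
\]
where the implied constant depends only on the powers.
\end{theorem}

The converse, in Appendix \ref{app:gauss}, adds one user at a time and charges it the corresponding coordinate of the greedy extreme point. Each step is carried out at its own signal-to-noise ratio. The greedy order makes these ratios nondecreasing, which is the direction the entropy power inequality allows.

\subsection{Numerical Examples}

Consider \eqref{eq:gauss} with three unit-power users, $C_1=C_2=a$, and $C_3=b$. Every pair has $v_\cA=1/4$. If $b\le4a$, the budget can be shared equally among the pairs, and $\Gamma=\frac14\sqrt{6\delta}$. If $b>4a$, the constraint for $\{1,2\}$ becomes active, and $\Gamma=\frac12(\sqrt a+\sqrt b)$.

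The second example shows that Theorem \ref{thm:exact} fails without the rank condition. User 1 sends $(A,F)\in\mathbb Z_3\times\mathbb Z_2$, and user 2 sends $B\in\mathbb Z_3$. The output is $(Y',Y'')$. With probability $1/3$ each, $Y'$ equals $A$, equals $B$, or is uniform on $\mathbb Z_3$. Independently, $Y''$ is $F$ flipped with a probability that depends on $(A,B)$. We choose this probability so that
\[
H(Y',Y''|x)=1.3-r(a,b),\qquad r(a,b)=\gamma\operatorname{Re}\big(e^{i\pi/3}\omega^{a-b}\big),
\]
where $\omega=e^{2\pi i/3}$ and $\gamma=0.05$. This is possible with all entries of $W$ positive, since $H(Y'|a,b)$ is either $0.683\ldots$ or $0.964\ldots$.

For a product input, let $\alpha=\E\omega^A$, $\beta=\E\omega^B$, $p=\alpha+\beta$, and $q=\alpha-\beta$. Pinsker's inequality gives $H(Y')\le\log3-\frac2{27}|p|^2$. Also,
\[
\E r=\gamma\operatorname{Re}(e^{i\pi/3}\alpha\bar\beta)\le\frac\gamma8\big(|p|^2-|q|^2+2\sqrt3\,|p||q|\big)\le\frac\gamma2|p|^2 .
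\]
Hence $I(\X;Y)\le\log6-1.3$, and equality forces $p=q=0$ and a uniform output. Uniform inputs attain equality. At every optimal input, then, $A$ and $B$ are uniform and $f=R^\circ+r$. Thus $V=\gamma^2/2$.

Now use the channel twice. Let $(A_1,A_2)$ have law $\frac19(1+\operatorname{Re}\omega^{a_1+a_2})$, and let $(B_1,B_2)$ have law $\frac19(1-\operatorname{Re}\omega^{b_1+b_2})$. Let $F_1,F_2$ be uniform and independent. The two correlations cancel at the output, which stays uniform, so this product input achieves $2R^\circ$. However,
\[
\E[r(A_1,B_1)r(A_2,B_2)]=\frac{\gamma^2}2\cos\frac{2\pi}3\cdot\frac12\cdot\Big(-\frac12\Big)=\frac V8 .
\]
The two-letter variance is therefore $9V/4$. Applying \eqref{eq:perturb} below to the two-letter channel with budget $2\delta$ gives
\[
\Rs(\delta)\ge R^\circ+\tfrac32\sqrt{V\delta}-O(\delta).
\]
By Lemma \ref{lem:Gamma}(iii), this exceeds $\Rcov(\delta)$ for all small $\delta>0$.

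\section{Conclusion}
\label{sec:conc}

This paper shows that weak cooperation in a discrete memoryless MAC is worth at most a constant times the square root of the link capacity. For regular channels with a square-root gain, single-letter covering is exactly optimal under a small sum constraint. Under individual constraints, its coefficient is optimal for regular channels with a unique optimal input and for the Gaussian MAC. We have not determined the coefficient for general channels with dependent rows, where the second example shows that it can exceed the single-letter value. We have also not determined it under individual constraints when $K\ge3$ and the optimal input is not unique.

\appendices

\section{Proof of Theorem \ref{thm:cov}}
\label{app:cov}

Choose types $P_n\to P$ of length $n$ with the same support as $P$. Let $L_k$ be a list of $N_k=\lfloor e^{nC_k}\rfloor$ sequences drawn independently and uniformly from the $k$th marginal type class. The $K$ lists are independent. Call a tuple of indices good if its sequences have joint type $P_n$. The CF selects the lexicographically first good tuple, or $(1,\ldots,1)$ if there is none.

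The probability that a given subtuple indexed by $\cS$ has the correct joint type is
\[
p_\cS\ge(n+1)^{-|\cX|}e^{-nT_{P_n}(\X(\cS))},
\]
and $p_\cS=1$ for $|\cS|\le1$. Two tuples that agree exactly on $\cS$ are both good with probability $p_{[1:K]}^2/p_\cS$. By Chebyshev's inequality, no good tuple exists with probability at most
\[
\sum_{|\cS|\ge2}\Big(p_\cS\prod_{k\in\cS}N_k\Big)^{-1},
\]
which tends to zero by \eqref{eq:contra}.

Given success, $\X^n$ is uniform on the type class of $P_n$, by invariance under permutations of time. Its divergence from the i.i.d.\ law $P_n^{\otimes n}$ is at most $|\cX|\log(n+1)$. The lower bound in \eqref{eq:sandwich}, applied to the block and conditioned on success, gives $I(\X^n;Y^n)\ge nI(P)-o(n)$.

Finally, regard $(L_1,\ldots,L_K)\mapsto Y^n$ as one use of an ordinary MAC. The CF can run the selection rule because it knows the messages. The MAC coding theorem \cite{EGK} achieves the sum rate $I(L_1,\ldots,L_K;Y^n)=I(\X^n;Y^n)$ per use. In the Gaussian case, the marginal types satisfy the power constraints for large $n$. \hfill$\square$

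\section{Proof of Theorem \ref{thm:sqrt}}
\label{app:sqrt}

Let $\delta>0$, $B=1+\log|\cX|$, and $\eta=\sqrt\delta/B$. For distributions $P$ on $\cX^n$ with user marginals $P_k$, put
\[
\phi(P)=\sum_kH(P_k)-(1+\eta)H(P).
\]
By Carath\'eodory's theorem and compactness, some finite-valued $U$, generated from $\X^n$, minimizes $\E\phi(P_{\X^n|U})=T(\X^n|U)-\eta H(\X^n|U)$. Comparing with a constant $U$ and using \eqref{eq:budget} gives
\begin{equation}
I(\X^n;U)\le n\delta/\eta. \label{eq:cost}
\end{equation}

Let $P$ be one of the conditional distributions, and let $P'\ll P$. For small $\epsilon>0$, write $P=\epsilon P'+(1-\epsilon)P''$. Minimality implies
\begin{align*}
0&\ge\phi(P)-\epsilon\phi(P')-(1-\epsilon)\phi(P'')\\
&=\epsilon\Big[\sum_kD(P_k'\|P_k)-(1+\eta)D(P'\|P)\Big]+O(\epsilon^2).
\end{align*}
So the bracket is nonpositive. Let $p$ be the law of $\X_t$ under $P$, and let $\pi$ be the product of its marginals. Take $P'=P(\cdot\,|\X_t=x)$. Then $D(P'\|P)=\log(1/p(x))$, and $D(P_k'\|P_k)\ge\log(1/p_k(x_k))$ by data processing. Therefore
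\begin{equation}
\pi(x)\ge p(x)^{1+\eta}\quad\text{for all }x. \label{eq:wring}
\end{equation}

Fix a nonempty $\cS$. Let $g(x)$ be the divergence of $W(\cdot|x)$ from the output law given $x(\cS^c)$ under $\pi$. On the support of $\pi$ we have $0\le g\le\log(1/\pi)$. The quantity $I(\X(\cS);Y|\X(\cS^c))$ is at most $\E_pg$ under $p$, and equals $\E_\pi g$ under $\pi$. By \eqref{eq:wring}, $p-\pi\le\eta p\log(1/p)$, so
\[
\E_pg-\E_\pi g\le\eta(1+\eta)\,\E_p\log^2\frac1{p(\X)}\le\eta(1+\eta)B^2 .
\]
The last step is Jensen's inequality for $(1+\log z)^2$, which is concave on $z\ge1$.

Let $J=(J_1,\ldots,J_K)$. The messages outside $\cS$, together with $J$, determine $\X^n(\cS^c)$. Fano's inequality thus gives
\begin{align*}
nR(\cS)-o(n)&\le H(J)+I(\X^n;Y^n|\X^n(\cS^c))\\
&\le n\delta+I(\X^n;U)+\sum_tI(\X_t(\cS);Y_t|\X_t(\cS^c),U).
\end{align*}
Take $Q=(U,t)$ with $t$ uniform, and replace each $p$ by its $\pi$. This replacement does not depend on $\cS$. With inputs that are now independent given $Q$, \eqref{eq:cost} yields
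\[
R(\cS)\le I(\X(\cS);Y|\X(\cS^c),Q)+\delta+\delta/\eta+\eta(1+\eta)B^2+o(1).
\]
The three added terms sum to $\Delta$. The choice $\cS=[1:K]$ gives the bound on $\Rs$. For the region, apply the inequality to $\{k\in\cS:R_k>\Delta\}$, and use that the mutual information is nondecreasing in $\cS$ for independent inputs. The claim follows from the MAC capacity theorem \cite{EGK} and closedness of the region. \hfill$\square$

\section{Proof of Lemma \ref{lem:Gamma}}
\label{app:Gamma}

(i) Sort the users so that $\tau_1\le\cdots\le\tau_K$. Put $\omega_k=1/\tau_k-1/\tau_{k+1}\ge0$, with $1/\tau_{K+1}=0$. Then
\begin{equation}
\sum_{k:\,\cA\subseteq[1:k]}\omega_k=\frac1{\tau_\cA},\qquad\sum_k\omega_kC([1:k])=\sum_k\frac{C_k}{\tau_k}. \label{eq:abel}
\end{equation}
Weighting the prefix constraints in \eqref{eq:Gamma} by $\omega_k$ gives $\sum_\cA t_\cA/\tau_\cA\le\sum_kC_k/\tau_k$. Since $v\sqrt{2t}\le t/\tau+\tau v^2/2$, the left side of \eqref{eq:dual} is at most the right side.

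Conversely, consider points $t_\cA=\sum_{k\in\cA}t_{\cA,k}$ with $t_{\cA,k}\ge0$ and $\sum_{\cA\ni k}t_{\cA,k}\le C_k$. They are feasible in \eqref{eq:Gamma}. Maximizing over them is a concave program that satisfies Slater's condition. Its Lagrange dual, with multipliers $1/\tau_k$, is the right side of \eqref{eq:dual}.

(ii) If $\E_\pi g=0$ and $P=\pi(1+g)$, then $D(P\|\pi)=\frac12\E_\pi g^2\,(1+O(\|g\|_\infty))$. Let $t$ attain $\Gamma(\delta\mathbf c)$, fix $\epsilon\in(0,1)$, and take
\[
P=\pi^*\Big(1+(1-\epsilon)\sum_{\cA:\,v_\cA>0}\frac{\sqrt{2t_\cA}}{v_\cA}f_\cA\Big).
\]
The marginal of $P$ on $\cS$ retains only the terms with $\cA\subseteq\cS$. Hence $T(\X(\cS))\le(1-\epsilon)^2(1+O(\sqrt\delta))\,\delta c(\cS)$, and \eqref{eq:contra} holds for small $\delta$. By \eqref{eq:sandwich}, $I(P)\ge R^\circ+(1-\epsilon)\Gamma(\delta\mathbf c)-O(\delta)$. Apply Theorem \ref{thm:cov} and let $\epsilon\to0$.

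(iii) For any product $\pi$, the same calculation with $g$ proportional to $f_\pi-I(\pi)$ gives
\begin{equation}
\Rcov(\delta)\ge I(\pi)+\sqrt{2\delta\Var_\pi(f_\pi)}-O(\delta). \label{eq:perturb}
\end{equation}
For the upper bound, define
\[
G(\lambda)=\max_P\,[I(P)-\lambda T(P)],
\]
so that $\Rcov(\delta)\le\lambda\delta+G(\lambda)$. Let $\pi$ be the product of the marginals of $P$. By \eqref{eq:sandwich} and the variational formula for divergence,
\[
I(P)-\lambda T(P)\le\lambda\log\E_\pi e^{f_\pi/\lambda}=I(\pi)+\frac{\Var_\pi(f_\pi)}{2\lambda}+O(\lambda^{-2}),
\]
uniformly in $\pi$. As $\lambda\to\infty$, maximizers of the last expression approach the set of optimal inputs. By continuity,
\begin{equation}
G(\lambda)\le R^\circ+\frac{V+o(1)}{2\lambda}. \label{eq:G}
\end{equation}
Choose $\lambda=\sqrt{(V+\epsilon)/(2\delta)}$ and let $\epsilon\to0$. \hfill$\square$

\section{Proof of Theorem \ref{thm:exact}}
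\label{app:exact}

A finite-output channel $p(u|x)$ \emph{separates} a function $h$ on $\cX$ if, for each $u$, the map $x\mapsto p(u|x)e^{h(x)}$ is a product of nonnegative functions of the individual coordinates. The next two lemmas are also used with $\cX$ replaced by $\prod_{k\in\cS}\cX_k$.

\begin{lemma}
\label{lem:sep}
Let $N(y|x)$ have linearly independent rows.
\begin{enumerate}
\item[(i)] Let $q_0$ be a positive distribution on a finite set. Every channel $q(u|x)$ that is close enough to $q_0(u)$ is a degraded version of $N$.
\item[(ii)] There is a $\kappa>0$ with the following property. If $0<w\le1$ and $\|h\|_\infty\le\kappa w$, then some channel that separates $h$ can be simulated from the output of $N$ erased with probability $1-w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose functions $\theta_x$ with $\sum_yN(y|x')\theta_x(y)=\mathbf 1\{x=x'\}$. Set
\[
\tilde q(u|y)=q_0(u)+\sum_x\big(q(u|x)-q_0(u)\big)\theta_x(y).
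\]
This sums to one over $u$, and is nonnegative when $q$ is close to $q_0$. Its composition with $N$ is $q$.

(ii) For $a\in\cX$, let $g_a(x)=\prod_k(1+\epsilon\mathbf 1\{x_k=a_k\})$. The matrix $(g_a(x))$ is a tensor product of invertible matrices, so the $g_a$ form a basis. Their sum is the constant $b=\prod_k(|\cX_k|+\epsilon)$. Expand $e^h-1=\sum_a\beta_ag_a$, where $|\beta_a|\le c_\epsilon\|h\|_\infty$ for $\|h\|_\infty\le1$. On the output alphabet $\{0\}\cup\cX$, define
\[
p(0|x)=\Big(1-\frac w2\Big)e^{-h(x)},\qquad p(a|x)=\Big(\frac w{2b}+\beta_a\Big)g_a(x)e^{-h(x)} .
\]
These numbers sum to one, and $p(u|x)e^{h(x)}$ has product form. Write $p(u|x)=(1-w)\mathbf 1\{u=0\}+wq(u|x)$. Uniformly in $w$,
\[
q(0|x)=\tfrac12+O(\kappa),\qquad q(a|x)=\tfrac1{2|\cX|}+O(\epsilon)+O\big((1+c_\epsilon)\kappa\big).
\]
Choose $\epsilon$ and then $\kappa$ small. Then $q$ is a channel to which (i) applies. To simulate $p$, output $0$ on an erasure and apply the degrading map otherwise.
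\end{proof}

\begin{lemma}
\label{lem:bal}
Let $V_1$ be independent of $\X^n$, and let $V_{t+1}=(V_t,U_t)$. Suppose that, given $(V_t,\X^n)$, the variable $U_t$ is drawn from $\X_t$ through a channel that separates $h_t$, where the channel and $h_t$ depend only on $V_t$. Let $\pi_t$ be the product of the marginals of $\X_t$ given $V_t$. Then
\[
T(\X^n)\ge\sum_{t=1}^n\E\big[h_t(\X_t)-\log\E_{\pi_t}e^{h_t}\big].
\]
\end{lemma}

\begin{proof}
We have the dependence balance
\begin{align*}
T(\X^n|V_t)-T(\X^n|V_{t+1})&=\sum_kI(X_k^n;U_t|V_t)-I(\X^n;U_t|V_t)\\
&\ge\sum_kI(X_{k,t};U_t|V_t)-I(\X_t;U_t|V_t)\\
&=T(\X_t|V_t)-T(\X_t|V_t,U_t).
\end{align*}
Fix the value of $V_t$. Let $P$ be the law of $\X_t$, and let $P'=\pi_te^{h_t}/\E_{\pi_t}e^{h_t}$. Under $P'$, the coordinates are independent given $U_t$. Hence
\[
T(\X_t|U_t)\le D(P_{\X|U}\|P'_{\X|U}|P_U)\le D(P\|P').
\]
Since $T(\X_t)=D(P\|\pi_t)$, the difference is at least $\E_P\log(P'/\pi_t)$. Average over $V_t$ and sum over $t$.
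\end{proof}

We now prove the theorem. Let $L=\max_{x,x'}D(W(\cdot|x)\|W(\cdot|x'))$, so that $0\le f_P\le L$ for all $P$. Let $\kappa$ be given by Lemma \ref{lem:sep} for $N=W$, and fix $\lambda\ge\lambda_0=L/\kappa$.

For any product distribution $\pi$, the map $P\mapsto\pi e^{f_P/\lambda}/\E_\pi e^{f_P/\lambda}$ is continuous on the simplex. By Brouwer's theorem it has a fixed point $P^\pi$. Taking $\E_{P^\pi}\log(P^\pi/\pi)$ shows that
\begin{equation}
\lambda\log\E_\pi e^{f_{P^\pi}/\lambda}=I(P^\pi)-\lambda D(P^\pi\|\pi)\le G(\lambda). \label{eq:fixed}
\end{equation}

Consider any code. Starting from a constant $V_1$, set $h_t=f_{P^{\pi_t}}/\lambda$. Since $\|h_t\|_\infty\le\kappa$, Lemma \ref{lem:sep} with $w=1$ lets us generate $U_t$ from $Y_t$ so that the channel from $\X_t$ separates $h_t$. The variable $V_t$ is a randomized function of $Y^{t-1}$, so $H(Y_t|Y^{t-1})\le H(Y_t|V_t)$. Using \eqref{eq:sandwich}, Lemma \ref{lem:bal}, and \eqref{eq:fixed} in turn,
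\[
I(\X^n;Y^n)\le\sum_tI(\X_t;Y_t|V_t)\le\lambda\sum_t\E h_t(\X_t)\le\lambda T(\X^n)+nG(\lambda).
\]
With \eqref{eq:budget} and \eqref{eq:fano}, this gives
\begin{equation}
\Rs(\delta)\le\lambda\delta+G(\lambda)\qquad\text{for all }\lambda\ge\lambda_0. \label{eq:main}
\end{equation}
The expansion of $\Rs$ now follows from \eqref{eq:G} and \eqref{eq:perturb}.

The function $\Rcov$ is concave, and $G(\lambda)=\max_\delta[\Rcov(\delta)-\lambda\delta]$. So the right side of \eqref{eq:main} equals $\Rcov(\delta)$ when $\lambda$ is a supergradient at $\delta$. If $V>0$, Lemma \ref{lem:Gamma}(iii) shows that $\Rcov$ is continuous at zero with infinite slope there. Its supergradients therefore exceed $\lambda_0$ for all small $\delta>0$. The matching lower bound, including the statement for $K=2$, was given in Section \ref{sec:cov}. \hfill$\square$

\section{Proof of Theorem \ref{thm:ind}}
\label{app:ind}

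By Lemma \ref{lem:Gamma}(ii), only the converse remains. Normalize $\sum_kc_k=1$ and put $\mathbf C=\delta\mathbf c$. Fix positive $\theta_1\le\cdots\le\theta_K$, relabeling the users if necessary, and set $\tau_k=\theta_k\sqrt\delta$. Also fix $s_0\in(0,1/2)$. All asymptotic notation refers to $\delta\to0$. It is uniform in the code and in the level $s\in[s_0,2s_0]$ introduced below.

By \eqref{eq:fano}, there is a code with
\[
\tfrac1nI(\X^n;Y^n)\ge\Rsum(\mathbf C)-\delta\ge R^\circ-\delta .
\]
Let $\Eb$ denote expectation followed by averaging over $t$, and let $\|\cdot\|$ be the Euclidean norm.

\emph{Step 1: Separate observations.} Let $N_k(z|x)=(1-\epsilon)/|\cX_k|+\epsilon\mathbf 1\{z=x\}$, an invertible channel on $\cX_k$. By Lemma \ref{lem:sep}(i), we can fix $\epsilon>0$ so that $N=\bigotimes_kN_k$ is a degraded version of $W$. Generate its outputs $Z_{k,t}$ from $Y_t$.

Let the $\xi_t$ be i.i.d.\ uniform on $[0,1]$ and independent of everything else. The level-$s$ observation of user $k$ at time $t$ is $Z_{k,t}$ if $\xi_t\le s$, and an erasure otherwise. Let $P_t$ be the law of $\X_t$ given the level-$s$ observations of all users before time $t$. Let $\rho_t=\prod_k\rho_{t,k}$, where $\rho_{t,k}$ is the law of $X_{k,t}$ given only user $k$'s level-$s$ observations before time $t$.

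Given the erasure pattern, the observations process the users separately, so their total correlation is at most $n\delta$. By the chain rule for divergence, $s\,\Eb D(P_tN\|\rho_tN)\le\delta$. Pinsker's inequality and the invertibility of $N$ give
\begin{equation}
\Eb\|P_t-\rho_t\|^2=O(\delta). \label{eq:a}
\end{equation}

\emph{Step 2: The rate.} The observations are generated from $Y^n$, so $\frac1nI(\X^n;Y^n)\le\Eb I(P_t)$. By \eqref{eq:a} and continuity, $\Eb I(\rho_t)\ge R^\circ-o(1)$. Since the optimal input is unique, compactness gives
\begin{equation}
\Eb\|\rho_t-\pi^*\|^2=o(1),\qquad\Eb\|P_t-\pi^*\|^2=o(1). \label{eq:b}
\end{equation}
By \eqref{eq:sandwich}, $I(P_t)\le R^\circ+(\E_{P_t}-\E_{\rho_t})f_{\rho_t}$. Replacing $f_{\rho_t}$ by $f$ costs $o(\sqrt\delta)$ on average, by \eqref{eq:a}, \eqref{eq:b}, and Cauchy--Schwarz. The single-user components of $f$ average to zero in this difference, because $P_t$ and $\rho_t$ have the same expected marginals. Hence
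\begin{equation}
\Rsum(\mathbf C)\le R^\circ+\sum_\cA\Delta_\cA+o(\sqrt\delta),\qquad\Delta_\cA=\Eb(\E_{P_t}-\E_{\rho_t})f_\cA . \label{eq:rate}
\end{equation}

\emph{Step 3: Choice of the level.} For each prefix $\cS=[1:k]$, put $h_\cS=\sum_{\cA\subseteq\cS}\tau_\cA f_\cA$. Choose $w=\Lambda\sqrt\delta$, with $\Lambda$ constant, so that $\|h_\cS\|_\infty\le\kappa w$ for all prefixes. Here $\kappa$ is the smallest of the constants in Lemma \ref{lem:sep} for the channels $\bigotimes_{k\in\cS}N_k$.

Let $p_t^{s}$ be the law of $\X_t(\cS)$ given the level-$s$ observations of the users in $\cS$ before time $t$. Define $\varphi_\cS(s)=\Eb\|p_t^s-\pi_\cS^*\|^2$. Lower levels are degraded versions of higher ones, so $\varphi_\cS$ is nondecreasing. It is $o(1)$ by \eqref{eq:b} and Jensen's inequality. The interval $[s_0,2s_0]$ contains $\lfloor s_0/w\rfloor$ consecutive steps of length $w$. One of them, $[s,s+w]$, must satisfy
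\begin{equation}
\sum_{\text{prefixes }\cS}\big(\varphi_\cS(s+w)-\varphi_\cS(s)\big)=o(\sqrt\delta). \label{eq:c}
\end{equation}
We use this $s$ from now on.

\emph{Step 4: One prefix.} Fix $\cS$, write $h=h_\cS$, and apply Lemma \ref{lem:bal} to $\X^n(\cS)$. Let $V_1$ be the level-$s$ erasure pattern, and generate $U_t$ as follows.
\begin{itemize}
\item If $\xi_t\le s$, let $U_t=(Z_{k,t}:k\in\cS)$. This channel separates $h_t=0$.
\item If $\xi_t>s$, the level-$(s+w)$ observation is unerased with conditional probability $w/(1-s)\ge w$. Use it, through Lemma \ref{lem:sep}(ii), to generate a $U_t$ that separates $h_t=h$.
\end{itemize}
Since $\xi_t$ is independent of $(\X_t,\pi_t)$, Lemma \ref{lem:bal} and \eqref{eq:budget} give
\begin{equation}
\frac{C(\cS)}{1-s}\ge\Eb\big[h(\X_t)-\E_{\pi_t}h-\tfrac12\Var_{\pi_t}(h)\big]-O(\delta^{3/2}). \label{eq:prefix}
\end{equation}

The variable $V_t$ is a randomized function of the past level-$(s+w)$ observations of $\cS$, and it determines the past level-$s$ observations. Orthogonality of martingale increments and \eqref{eq:c} therefore show that the law of $\X_t(\cS)$ given $V_t$ is within $o(\sqrt\delta)$ of $p_t^s$ in mean squared norm. Let $\tilde\pi_t$ be the product of the marginals of $p_t^s$. Then $\Eb\|\pi_t-\tilde\pi_t\|^2=o(\sqrt\delta)$, and both $\pi_t$ and $\tilde\pi_t$ tend to $\pi^*_\cS$ in mean square. We need three consequences.

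First, $\Eb\Var_{\pi_t}(h)=\sum_{\cA\subseteq\cS}\tau_\cA^2v_\cA^2+o(\delta)$.

Second, $\E_\pi h$ is multilinear in the marginals of $\pi$, with coefficients $O(\sqrt\delta)$. Expand it around $\tilde\pi_t$. The linear terms have zero conditional mean given the level-$s$ observations, so
\[
\Eb[\E_{\pi_t}h-\E_{\tilde\pi_t}h]=O(\sqrt\delta)\,\Eb\|\pi_t-\tilde\pi_t\|^2=o(\delta).
\]

Third, for $k\in\cS$, the difference $\tilde\pi_{t,k}-\rho_{t,k}$ is a conditional expectation of the $k$th marginal of $P_t-\rho_t$. Its mean square is $O(\delta)$ by \eqref{eq:a}. The gradient of $\E_\pi h$ in the marginals vanishes at $\pi^*$, because $h$ contains only components with $|\cA|\ge2$. By \eqref{eq:b} and Cauchy--Schwarz, $\Eb[\E_{\tilde\pi_t}h-\E_{\rho_t}h]=o(\delta)$.

Substituting these into \eqref{eq:prefix}, and using $\Eb h(\X_t)=\Eb\,\E_{P_t}h$, we obtain
\begin{equation}
\sum_{\cA\subseteq\cS}\tau_\cA\Big(\Delta_\cA-\frac12\tau_\cA v_\cA^2\Big)\le\frac{C(\cS)}{1-2s_0}+o(\delta). \label{eq:chain}
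\end{equation}

\emph{Step 5: Summing along the greedy order.} Multiply \eqref{eq:chain} for $\cS=[1:k]$ by $\omega_k=O(\delta^{-1/2})$ and sum over $k$. By \eqref{eq:abel} and \eqref{eq:rate},
\[
\limsup_{\delta\to0}\frac{\Rsum(\delta\mathbf c)-R^\circ}{\sqrt\delta}\le\frac1{1-2s_0}\sum_k\frac{c_k}{\theta_k}+\frac12\sum_\cA v_\cA^2\max_{k\in\cA}\theta_k .
\]
Let $s_0\to0$, take the infimum over $\theta$, and apply \eqref{eq:dual}. \hfill$\square$

\section{Proof of Theorem \ref{thm:gauss}}
\label{app:gauss}

Taking all $\tau_k=\sqrt\delta$ in \eqref{eq:dual} shows that $\Gamma(\mathbf C)=O(\sqrt\delta)$.

\emph{Achievability.} Let $t$ attain \eqref{eq:Gamma}, and put $\epsilon=2\sqrt\delta<1$. Take $\X$ Gaussian with variances $P_k$ and correlation matrix $\mathbf I+\mathbf E$, where $\mathbf E$ has zero diagonal and $E_{jk}=(1-\epsilon)\sqrt{2t_{\{j,k\}}}$. Then $\|\mathbf E\|_F\le\epsilon$. Apply $x-\log(1+x)\le x^2/(2(1-|x|))$ to the eigenvalues of the submatrix $\mathbf E_\cS$, which has trace zero. This gives
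\[
T(\X(\cS))=-\tfrac12\log\det(\mathbf I+\mathbf E_\cS)\le\frac{\|\mathbf E_\cS\|_F^2}{4(1-\epsilon)}\le(1-\epsilon)C(\cS).
\]
Also,
\[
I(\X;Y)=R^\circ+\tfrac12\log\big(1+2(1-\epsilon)\Gamma(\mathbf C)\big)=R^\circ+\Gamma(\mathbf C)-O(\delta).
\]
Quantize each $X_k$ toward zero on a finite grid. This lowers the powers and does not increase any total correlation. Theorem \ref{thm:cov} and the lower semicontinuity of mutual information give the lower bound as the grid is refined.

\emph{Converse.} Let $Z^n$ be standard Gaussian noise, independent of the inputs. For a random vector $A\in\mathbb R^n$ with finite second moment and $s>0$, define $a_s(A)$ by
\[
I(A;\sqrt sA+Z^n)=\frac n2\log(1+s\,a_s(A)).
\]
The Gaussian capacity bound gives $a_s(A)\le\E\|A\|^2/n$. The entropy power of $A+Z^n/\sqrt s$ is $a_s(A)+1/s$. By the entropy power inequality, used as in \cite{Bergmans}, $a_s(A)$ is nonincreasing in $s$.

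For possibly dependent $A$ and $B$, let $U=\sqrt s(A+B)+Z^n$. Then
\begin{align}
I(A,B;U)&\le I(A;B)+I(A;U|B)+I(B;U|A)\nonumber\\
&\le I(A;B)+I(A;\sqrt sA+Z^n)+I(B;\sqrt sB+Z^n). \label{eq:twoblock}
\end{align}

Choose $\tau$ within $\delta$ of the infimum in \eqref{eq:dual}, and sort the users so that $\tau_1\le\cdots\le\tau_K$. Put $s_k=\tau_k/(1+P_\Sigma)$ and $P_{<k}=\sum_{j<k}P_j$. Consider the greedy extreme point of the code,
\[
d_k=\tfrac1nI(X_k^n;X_1^n,\ldots,X_{k-1}^n).
\]
By \eqref{eq:budget}, $d([1:k])\le C([1:k])$ for every $k$. So \eqref{eq:abel} gives $\sum_kd_k/\tau_k\le\sum_kC_k/\tau_k$, and hence
\begin{equation}
\sum_k\Big(\frac{2d_k}{s_k}+s_kP_kP_{<k}\Big)\le2(1+P_\Sigma)\big(\Gamma(\mathbf C)+\delta\big). \label{eq:sum}
\end{equation}
In particular, $s_K=O(\sqrt\delta)$ and $d_k/s_k=O(\sqrt\delta)$ for all $k$.

Let $b_0=0$ and $b_k=a_{s_k}(X_1^n+\cdots+X_k^n)$. Apply \eqref{eq:twoblock} with $s=s_k$, $A=\sum_{j<k}X_j^n$, and $B=X_k^n$. Since $s_{k-1}\le s_k$, we have $a_{s_k}(A)\le b_{k-1}$, so
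\[
1+s_kb_k\le e^{2d_k}(1+s_kb_{k-1})(1+s_kP_k).
\]
Equivalently,
\[
b_k\le e^{2d_k}(b_{k-1}+P_k+s_kP_kb_{k-1})+\frac{e^{2d_k}-1}{s_k}.
\]
Induction first gives $b_{k-1}\le P_{<k}+O(\sqrt\delta)$ for all $k$, and then
\[
b_k\le b_{k-1}+P_k+s_kP_kP_{<k}+\frac{2d_k}{s_k}+O(\delta).
\]
Summing and using \eqref{eq:sum}, we get $b_K\le P_\Sigma+2(1+P_\Sigma)\Gamma(\mathbf C)+O(\delta)$. Finally, $s_K\le1$ for small $\delta$, so the monotonicity of $a_s$ gives
\[
\tfrac1nI(\X^n;Y^n)\le\tfrac12\log(1+b_K)\le R^\circ+\Gamma(\mathbf C)+O(\delta).
\]
Together with \eqref{eq:fano}, this proves the theorem. \hfill$\square$

\end{document}
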